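\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remarks}{Remarks}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\ed{\operatorname{ed}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\gG{\Gamma}
\newcommand\gf{\varphi}
\newcommand\cws{\mathcal W_{\mathsf s}}
\newcommand\ctoo{\mathcal T_\infty}
\newcommand\bW{\overline W}
\newcommand\ett[1]{\boldsymbol1[#1]}
\newcommand\oix{$0$--$1$}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}

\begin{document}
\title{Threshold graph limits and alternating cycles}
\author{Claude}
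\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative form of the theorem of Diaconis, Holmes and
Janson on limits of threshold graphs, valid for all graphs and graph limits.
A graph with $n$ vertices and $s$ alternating 4-cycles is within
$(n^2s)^{1/3}$ edge changes of a threshold graph, and so is every other graph
with the same degrees. The exponent and the constant are best possible, and we
find all graph limits for which equality holds.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

\subsection*{Threshold Graphs and Alternating Cycles}
The degree sequence is the simplest summary of a network, and usually it loses
most of the information. Threshold graphs are the graphs for which it loses
nothing. Since an observed network is seldom exactly a threshold graph, one
wants to know how much of this rigidity survives when the defining conditions
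hold only approximately.

An \emph{alternating 4-cycle} in a graph $G$ consists of two edges $xy$,
$x'y'$ and two non-edges $xy'$, $x'y$ on four distinct vertices. A graph is a
\emph{threshold graph} if it has any of the following equivalent properties
\cite{CH,MP}.
\begin{enumerate}
\item[(i)] The vertices can be given real weights so that the edges are the
pairs with positive total weight.
\item[(ii)] No other graph on the same vertex set has the same degrees.
\item[(iii)] There is no alternating 4-cycle.
\end{enumerate}
The failure of each property can be measured. For (i) we use the least number
$\ed(G)$ of edges that must be added or deleted to obtain a threshold graph.
For (ii) we use the largest value of $|E(G)\triangle E(G')|$ over graphs $G'$
with the same degrees as $G$. For (iii) we use the number $s(G)$ of
alternating 4-cycles. An induced $P_4$ contributes 1 to $s(G)$, an induced
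$2K_2$ or $C_4$ contributes 2, and there are no other contributions.

\begin{example}\label{Echain}
Divide $n$ vertices into $m$ equal classes, numbered $1,\dots,m$. Join a
vertex in class $i$ to a vertex in class $j$ always if $i+j>m+1$, never if
$i+j<m+1$, and according to an independent fair coin if $i+j=m+1$. For large
$n$ this random graph $G_{n,m}$ has $\ed(G_{n,m})\approx n^2/(4m)$ and
$s(G_{n,m})\approx n^4/(4m)^3$; see Section~\ref{Sex}. It will turn out to be
extremal.
\end{example}

\subsection*{Threshold Graph Limits}
A graph limit $\gG$ in the sense of Lov\'asz and Szegedy \cite{LSz} is
represented by a symmetric function $W:[0,1]^2\to[0,1]$. It has a degree
distribution $\nu(\gG)$, and a density of alternating 4-cycles
\begin{equation}\label{a}
a(\gG):=\int_{[0,1]^4} W(x,y)W(x',y')
 \bigl(1-W(x,y')\bigr)\bigl(1-W(x',y)\bigr).
\end{equation}
Let $\ctoo$ be the set of limits of threshold graphs. Diaconis, Holmes and
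Janson \cite[Theorems 3.1, 5.3 and 5.5]{DHJ} showed that $\gG\in\ctoo$ if and
only if $a(\gG)=0$, that such a limit is represented by an increasing
\oix{} valued function determined by $\nu(\gG)$, and that $\nu$ is a
homeomorphism of $\ctoo$ onto its image.

\subsection*{Bipartite Threshold Graphs}
A graph with a given bipartition is a \emph{bipartite threshold graph}, or
chain graph, if it has no induced $2K_2$. The limits of these graphs are
described in the same way in \cite[Theorem 5.1]{DHJ}, and we treat them too.

\begin{remarks}
1. The representation of limits with $a(\gG)=0$ was also found by Lov\'asz and
Szegedy \cite{LSzF}, and the fact that an increasing plane set is determined
by the lengths of its sections goes back to Lorentz \cite{Lorentz}.
Bollob\'as, Janson and Riordan \cite{BJR} characterized the graph sequences
that approach $\ctoo$ by counting inversions in the adjacency matrix; we use a
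weighted version of the same count. The parameter $s(G)$ is studied in
\cite{SP} under the name 2-switch-degree.

2. By the induced removal lemma \cite{AFKS}, $\ed(G)\ge\eps n^2$ implies
$s(G)\ge c(\eps)n^4$ for some $c(\eps)>0$. The general theorems of Gishboliner
and Shapira \cite{GS}, and of Alon, Fischer and Newman \cite{AFN} for
bipartite graphs, show that $c(\eps)$ may be taken polynomial in $\eps$. The
best explicit bound that we know of is for bipartite graphs: de Joannis de
Verclos \cite{JV} showed that $4\eps^{-1}\log(1/\eps)$ random vertices are
likely to contain an induced $2K_2$, which gives $c(\eps)$ of order
$\eps^4/\log^4(1/\eps)$. We obtain $c(\eps)=\eps^3$.

3. The closest analogue of our results is the recent inequality
$\tau^2\le nP$ of Lu, Fan and Kang \cite{LFK}, where $\tau$ is the edit
distance to a disjoint union of cliques and $P$ counts induced copies of
$P_3$. Their extremal graphs are also built from quasirandom blocks of density
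$1/2$. Their proof, by an identity for local changes of a partition, is
different from ours. For the corresponding question about directed triangles
in tournaments, see Fox and Sudakov \cite{FS}.
\end{remarks}

\subsection*{Overview of the Paper}
Our aim is to extend the theorem of \cite{DHJ} from the case $a(\gG)=0$ to all
graph limits, with the optimal error term. Let $\delta_1$ be the edit distance
between graph limits, and let $\eps(\gG)$ be the $\delta_1$-distance from
$\gG$ to $\ctoo$. The main result (Theorem~\ref{Tmain}) is that
\begin{equation}\label{main}
\eps(\gG)^3\le 2a(\gG)
\end{equation}
for every $\gG$. Equality holds only for threshold graph limits and for the
limits of Example~\ref{Echain}. Moreover, the bound is achieved on average by
a random increasing \oix{} valued function whose law depends only on
$\nu(\gG)$. It follows (Theorem~\ref{Tmetric}) that, with $\rho$ the
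Kantorovich distance,
\[
0\le\delta_1(\gG,\gG')-\rho\bigl(\nu(\gG),\nu(\gG')\bigr)
\le 2\bigl(2a(\gG)\bigr)^{1/3}+2\bigl(2a(\gG')\bigr)^{1/3}
\]
for any two graph limits. The homeomorphism of \cite{DHJ} is the case where
the right-hand side vanishes.

The result holds for finite graphs without any error term
(Theorem~\ref{Tfinite}). If $G$ and $G'$ are graphs on the same $n$ vertices
with the same degrees, possibly $G'=G$, then
\begin{equation}\label{mainfin}
\ed(G')\le\bigl(n^2s(G)\bigr)^{1/3},
\qquad
|E(G)\triangle E(G')|\le2\bigl(n^2s(G)\bigr)^{1/3}.
\end{equation}
The first inequality is asymptotically sharp in Example~\ref{Echain}, and the
second is an equality for a Paley graph and its complement.

Section~\ref{Sprel} sets up notation for graphs and limits together.
Section~\ref{Sdeg} constructs a random threshold graph from the degrees.
Section~\ref{Scount}, the core of the paper, bounds the error of this
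construction by the number of alternating cycles. The main theorems, including
the bipartite version, are deduced in Section~\ref{Smain}, and
Section~\ref{Sex} shows that they are sharp.

The word `increasing' always means non-decreasing. For $A\subseteq[0,1]$,
$|A|$ is the Lebesgue measure of $A$.

\section{Graph limits}\label{Sprel}

This section collects the definitions and standard facts that we need; see
\cite{LSz,DHJ,Jsurvey} for details.

\subsection{Densities and distances}
Let $\cws$ be the set of symmetric measurable functions $[0,1]^2\to[0,1]$, and
let $\gG(W)$ be the graph limit represented by $W\in\cws$. Its degree
distribution is the law of $\int_0^1W(U,y)\dd y$ with $U$ uniform on $[0,1]$.
Expanding \eqref{a} in homomorphism densities gives
\begin{equation}\label{at}
a(\gG)=t(K_2,\gG)^2-2t(P_4,\gG)+t(C_4,\gG).
\end{equation}
If $G_n$ has $n$ vertices and $G_n\to\gG$, then $4s(G_n)/n^4\to a(\gG)$, and
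the normalized degree distributions converge to $\nu(\gG)$. In particular,
$a=0$ on $\ctoo$. If $T\in\cws$ is \oix{} valued and increasing in each
variable, then every graph sampled from $T$ is a threshold graph, and hence
$\gG(T)\in\ctoo$.

For a measure preserving map $\gf$ of $[0,1]$, let
$W^\gf(x,y):=W(\gf(x),\gf(y))$. The \emph{edit distance}
\[
\delta_1\bigl(\gG(W),\gG(W')\bigr):=\inf_{\gf,\psi}\|W^\gf-(W')^\psi\|_1
\]
does not depend on the representatives. It is a metric on graph limits and
dominates the cut distance. We put
$\eps(\gG):=\inf\{\delta_1(\gG,\gG'):\gG'\in\ctoo\}$.

The \emph{Kantorovich distance} $\rho(\mu,\mu')$ between distributions on
$[0,1]$ is the minimum of $\E|Y-Y'|$ over all couplings. It metrizes weak
convergence, and equals the $L^1$-distance between the quantile functions.
Clearly,
\begin{equation}\label{lip}
\rho\bigl(\nu(\gG),\nu(\gG')\bigr)\le\delta_1(\gG,\gG').
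\end{equation}
We also use the fact that the increasing functions in $\cws$ form a compact
subset of $L^1$ \cite[Section 4]{BJR}.

For $m\ge1$, let $J_i:=((i-1)/m,i/m)$ and define $W_m$ on $J_i\times J_j$ to
be $0$, $\frac12$ or $1$ according as $i+j$ is less than, equal to or greater
than $m+1$. Then $\gG_m:=\gG(W_m)$ is the limit of the graphs in
Example~\ref{Echain}.

\subsection{Kernels}
To avoid error terms for finite graphs we must leave out the diagonal of the
adjacency matrix. We do this with a parameter $h$, which is $1/n$ for graphs
on $n$ vertices and $0$ for graph limits.

Let $X:=[0,1)$. The \emph{cells} of $X$ are the intervals $[(i-1)h,ih)$,
$1\le i\le n$, if $h=1/n$, and the single points if $h=0$. Let $X_y$ be $X$
with the cell of $y$ removed, and let $\Omega:=\{(x,y):x\in X_y\}$. We write
$x\prec x'$ if $x<x'$ and the two points lie in different cells.

A \emph{kernel} is a symmetric measurable function $W:\Omega\to[0,1]$ that is
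constant on products of cells. It is \emph{increasing} if $W(\cdot,y)$ is
increasing on $X_y$ for every $y$. Norms and double integrals of kernels are
taken over $\Omega$. Define
\begin{align*}
d_W(x)&:=\int_{X_x}W(x,y)\dd y,\\
K(x,x')&:=\int_{X_x\cap X_{x'}}W(x,y)\bigl(1-W(x',y)\bigr)\dd y,\\
a(W)&:=\iint_\Omega K(x,x')K(x',x)\dd x\dd x'.
\end{align*}
For $x\prec x'$, the symmetry of $W$ gives
\begin{equation}\label{Delta}
\Delta(x,x'):=d_W(x')-d_W(x)
=\int_{X_x\cap X_{x'}}\bigl(W(x',y)-W(x,y)\bigr)\dd y.
\end{equation}
The right-hand side is $K(x',x)-K(x,x')$, and thus
\begin{equation}\label{aK}
a(W)=2\iint_{x\prec x'}K(K+\Delta).
\end{equation}
By \eqref{Delta}, an increasing kernel has an increasing degree function.

If $h=0$, then $a(W)=a(\gG(W))$. If $h=1/n$, the \oix{} valued kernels are the
adjacency matrices $W_G$ of the graphs $G$ on $\{1,\dots,n\}$, and
\begin{equation}\label{dict}
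a(W_G)=\frac{4s(G)}{n^4},\qquad
\|W_G-W_{G'}\|_1=\frac{2|E(G)\triangle E(G')|}{n^2}.
\end{equation}
If $W_G$ is increasing, then $K(x,x')=0$ for $x\prec x'$, so $G$ is a
threshold graph.

\section{Degree distributions}\label{Sdeg}

Here we show how to choose a threshold graph using only the degrees. The first
step is to sort the vertices by degree. A graph limit need not have a
representative with increasing degree function \cite{Jcounter}, but the
following substitute is enough.

\begin{lemma}\label{Lsort}
Let $W\in\cws$, and let $d$ be the quantile function of its degree
distribution. There are a measure preserving map $\gf$ and a function
$\bW\in\cws$ with $d_{\bW}=d$ a.e.\ such that
\begin{enumerate}
\item[(i)] $\|W-T^\gf\|_1=\|\bW-T\|_1$ for every \oix{} valued $T\in\cws$;
\item[(ii)] $a(\bW)\le a(W)$, with equality only if\/ $W=\bW^\gf$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
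By Ryff's theorem \cite{Ryff}, $d_W=d\circ\gf$ a.e.\ for some measure
preserving $\gf$. Regard $W$ as an integral operator on $L^2[0,1]$, and let
$P$ be conditional expectation given $\gf$. The operator $PWP$ is given by the
conditional expectation of $W(x,y)$ given $(\gf(x),\gf(y))$, which we write as
$\bW^\gf$. Since $|W-T^\gf|=W+T^\gf-2WT^\gf$, (i) follows.

We have $P1=1$ and $Pd_W=d_W$. Hence $PWP1=d_W$, so $d_{\bW}=d$, and the
densities $t(K_2,\cdot)=\langle1,W1\rangle$ and
$t(P_4,\cdot)=\langle d_W,Wd_W\rangle$ do not change when $W$ is replaced by
$PWP$. The density $t(C_4,\cdot)$ is the sum of the fourth powers of the
singular values, and the singular values of $PWP$ are termwise at most those
of $W$. Thus \eqref{at} gives $a(\bW)\le a(W)$. If equality holds, then all
singular values agree, so $\|PWP\|_2=\|W\|_2$. As $PWP$ is an orthogonal
projection of $W$ in $L^2([0,1]^2)$, this forces $W=PWP$.
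\end{proof}

We measure how far a kernel $F$ is from being \oix{} valued by
\[
\omega(F):=\iint\min(F,1-F).
\]

\begin{theorem}\label{Tround}
Let $h=0$ or $h=1/n$, and let $d$ be an increasing function that is the degree
function of some kernel. Then there are an increasing kernel $F$ with $d_F=d$
and a random increasing \oix{} valued kernel $T$ such that
\[
\E\|W-T\|_1\le\omega(F)
\]
for every kernel $W$ with $d_W=d$. (Degree functions are compared a.e.)
\end{theorem}

\begin{proof}
It suffices to find increasing kernels $F$ and $M$ with $d_F=d$ and
\begin{equation}\label{M}
\iint(W+M-2WM)\le\omega(F)\qquad\text{whenever } d_W=d.
\end{equation}
Indeed, if $T:=\ett{M>U}$ with $U$ uniform on $[0,1]$, then the left-hand side
is $\E\|W-T\|_1$.

For $\eta>0$ let $\psi(t):=\sqrt{(t-1/2)^2+\eta^2}$. This function is strictly
convex, with $|\psi'|\le1$ and $(t-\frac12)\psi'(t)\ge|t-\frac12|-\eta$.

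Suppose first that $h=1/n$. Let $F=(F_{ij})_{i\ne j}$ minimize $\iint\psi(F)$
over the compact convex set of kernels with degree function $d$. We claim that
$F$ is increasing. If not, then $F_{ik}>F_{jk}$ for some $i<j$ and $k\ne i,j$.
By \eqref{Delta} there is an $l\ne i,j$ with $F_{il}<F_{jl}$. Decrease
$F_{ik}$ and $F_{jl}$, and increase $F_{jk}$ and $F_{il}$, by the same small
amount, and do the same to the transposed entries. This preserves the degrees
and strictly decreases $\iint\psi(F)$, a contradiction.

Hence $M:=\frac12(1+\psi'(F))$ is also an increasing kernel. If $d_W=d$, then
minimality gives $\iint(W-F)\psi'(F)\ge0$, so
\begin{equation}\label{Meta}
\begin{split}
\iint(W+M-2WM)&=\iint\Bigl(\tfrac12-\bigl(W-\tfrac12\bigr)\psi'(F)\Bigr)\\
&\le\iint\Bigl(\tfrac12-\bigl(F-\tfrac12\bigr)\psi'(F)\Bigr)
\le\omega(F)+\eta.
\end{split}
\end{equation}
Letting $\eta\to0$ along a sequence for which $F$ and $M$ converge, we obtain
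\eqref{M}.

Now let $h=0$. Divide $[0,1]$ into $N$ equal intervals, let $d^{(N)}$ be
obtained by averaging $d$ over each of them, and take $\eta=1/N$. Consider the
functions $[0,1]^2\to[0,1]$ that are constant on each of the $N^2$ squares and
have both marginals equal to $d^{(N)}$. Among them $\iint\psi(\cdot)$ has a
unique minimizer $F_N$. It is symmetric by uniqueness, and increasing by the
exchange above, now with no restriction on $k,l$ and no transposed entries.
Put $M_N:=\frac12(1+\psi'(F_N))$. If $d_W=d$, then the average of $W$ over the
squares is one of the competing functions. So \eqref{Meta}, with $F_N$ and
$M_N$, holds for this average, and therefore for $W$ itself. Finally, choose a
subsequence along which $F_N$ and $M_N$ converge in $L^1$ to increasing
kernels $F$ and $M$. These satisfy $d_F=d$ and \eqref{M}.
\end{proof}

\section{Counting alternating cycles}\label{Scount}

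In this section we prove that $\omega(F)^3\le2a(W)$. Throughout, $F$ is an
increasing kernel with degree function $d$, and $W$ is a kernel with $d_W=d$
a.e. If $h>0$ we assume that $W$ is \oix{} valued. The function $K$ is that of
$W$, and $\Delta(x,x')=d(x')-d(x)$. We put
\[
p:=2\omega(F)
\]
and assume $p>0$. In the extremal case $F=W=W_m$, $p$ is the length $1/m$ of
the classes.

The proof has three parts. We write the columns of $F$ as mixtures of columns
with values $0,\frac12,1$. We then compare the inversions in these columns
with those of $W$, allowing arbitrary weights. Finally we choose the weights
by cutting the range of $d$ with a randomly shifted grid, a device familiar
from approximation algorithms \cite{HM}.

\subsection{Bands and inversions}
Let $y$ and $u$ be independent and uniform on $X$ and $(0,\frac12)$. The
random set
\[
I:=\{x\in X_y: u<F(x,y)<1-u\}
\]
is an interval in the ordered set $X_y$; we call it a \emph{band}. The function
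\[
f_{y,u}(x):=\tfrac12\ett{F(x,y)>u}+\tfrac12\ett{F(x,y)\ge1-u},
\qquad x\in X_y,
\]
is increasing, equals $\frac12$ on $I$, and equals $0$ or $1$ elsewhere.
Integrating over $u$ shows that
\begin{equation}\label{band}
\E(f_{y,u}\mid y)=F(\cdot,y),\qquad \E|I|=p.
\end{equation}
If $x\prec x'$ both lie in $X_y$ and exactly one of them lies in $I$, then
$f_{y,u}(x')-f_{y,u}(x)=\frac12$. Hence \eqref{Delta}, applied to $F$, yields
\begin{equation}\label{sep}
\P(x,x'\in X_y\text{ and exactly one of them is in }I)\le2\Delta(x,x').
\end{equation}
For $x\in I$ let $\tau_I(x):=\min(|I\cap[0,x]|,\,|I\cap[x,1]|)$. Note that
$\int_I\tau_I=|I|^2/4$.

\begin{lemma}\label{Linv}
Let $\theta\ge0$ be a bounded Borel function on $X$ that is constant on cells.
Let $w$ be a measurable function with $w(x,x')\ge\theta(z)$ whenever
$x\prec x'$ and $x\le z\le x'$. Then
\[
\E\int_I\theta\,\tau_I\le2\iint_{x\prec x'}wK.
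\]
\end{lemma}

\begin{proof}
For $x\in X_y$ define
\begin{equation}\label{g}
g_y(x):=\int_0^x\theta(z)\dd z-\frac h2\sgn(x-y)\min_z\theta(z),
\end{equation}
where the minimum is over $z$ between $x$ and $y$, and the last term is absent
if $h=0$.

Suppose that $h>0$, and let $\theta_i$ be the value of $\theta$ on cell $i$.
Then $g_y$ has slope $\theta_i$ on cell $i$. Let $i<j$ be consecutive cells of
$X_y$, and consider the jump of $g_y$ from the right end of cell $i$ to the
left end of cell $j$. If $j=i+1$, the jump lies between $0$ and
$\frac h2|\theta_i-\theta_j|$. If instead $y$ lies in cell $k=i+1=j-1$, the
jump equals $\frac h2\bigl((\theta_k-\theta_i)_++(\theta_k-\theta_j)_+\bigr)$.
Adding $\frac h2(\theta_i+\theta_j)$, we see in both cases that
\begin{equation}\label{gupper}
g_y(\text{midpoint of cell }j)-g_y(\text{midpoint of cell }i)
\le h\max_{i\le l\le j}\theta_l.
\end{equation}
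Since the jumps are non-negative, we also have, for $h=0$ as well,
\begin{equation}\label{glower}
g_y(x')-g_y(x)\ge\int_{[x,x']\cap X_y}\theta,\qquad x<x'\text{ in }X_y.
\end{equation}

For $f:X_y\to[0,1]$, let $f^*$ be the indicator of the final segment of $X_y$
with measure $\int f$, and put
\[
\Lambda_y(f):=\int_{X_y}g_y\,(f^*-f).
\]
We make three observations.

First, $\Lambda_y$ is concave, because $g_y$ is increasing and so
$\int g_yf^*$ is a concave function of $\int f$. For $f=f_{y,u}$, the function
$f^*-f$ is $-\frac12$ on the lower half of $I$, $\frac12$ on the upper half,
and $0$ elsewhere. Parametrize $I$ by measure, with its midpoint at $0$. Then
\eqref{glower} gives
\[
\Lambda_y(f_{y,u})=\frac12\int_0^{|I|/2}\bigl(g_y(t)-g_y(-t)\bigr)\dd t
\ge\frac12\int_I\theta\,\tau_I.
\]
By \eqref{band} and Jensen's inequality,
$\int_X\Lambda_y(F(\cdot,y))\dd y\ge\frac12\E\int_I\theta\,\tau_I$.

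Second, $\int_X\Lambda_y(W(\cdot,y))\dd y$ depends only on $d$, and thus it
equals $\int_X\Lambda_y(F(\cdot,y))\dd y$. Indeed, $W(\cdot,y)^*$ is determined
by $d(y)$. Further, the last term in \eqref{g} is antisymmetric in $x$ and
$y$, so
\[
\iint g_y(x)W(x,y)\dd x\dd y=\int_X\Bigl(\int_0^x\theta\Bigr)d(x)\dd x.
\]

Third, for $f=W(\cdot,y)$,
\begin{equation}\label{inv}
\Lambda_y(f)\le\iint_{x\prec x',\ x,x'\in X_y}
 w(x,x')f(x)\bigl(1-f(x')\bigr)\dd x\dd x'.
\end{equation}
If $h>0$, then $f$ is a binary string, which we sort into $f^*$ by repeatedly
replacing an adjacent pair $10$ by $01$. Each $1$ is exchanged exactly once
with each later $0$. Since ones move only right and zeros only left, the
exchange takes place between their original positions $x$ and $x'$. By
\eqref{gupper} it increases $\int g_yf$ by at most $h^2w(x,x')$, and
\eqref{inv} follows. If $h=0$, let $A(x):=\int_0^xf$ and $B(x):=x-A(x)$.
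Integrating first over $x'$ and then over $x$, we find
\begin{multline*}
\iint_{x<x'}\theta\bigl(A(x)+B(x')\bigr)f(x)\bigl(1-f(x')\bigr)\dd x\dd x'\\
=\int_0^1\bigl(g_y(A(x)+B(1))-g_y(x)\bigr)f(x)\dd x=\Lambda_y(f).
\end{multline*}
This gives \eqref{inv}, because $x\le A(x)+B(x')\le x'$.

The integral over $y$ of the right-hand side of \eqref{inv} is
$\iint_{x\prec x'}wK$, so the three observations prove the lemma.
\end{proof}

\subsection{Blocks}
A \emph{block} is a non-empty interval $J\subseteq X$ that is a union of
cells. To each block we attach the numbers
\begin{equation}\label{param}
\sigma_J:=\frac{|J|-h}p,\qquad
r_J:=\frac3{\sigma_J+2},\qquad
\theta_J:=\min\Bigl(\frac98,\ \frac{r_J+r_J^2}2\Bigr).
\end{equation}
Thus $\sigma_J\ge0$, $0<r_J\le\frac32$ and $r_J\sigma_J=3-2r_J$. For the
classes of $W_m$ all three numbers equal 1.

\begin{lemma}\label{Lband}
Let $X$ be partitioned into finitely many blocks $J$. Let $I\subseteq X_y$ be
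a band, and put $L:=|I|/p$. Then
\begin{equation}\label{bandineq}
3L-1\le\frac8{p^2}\sum_J\theta_J\int_{J\cap I}\tau_I
+\frac{32}{27p^2}\sum_Jr_J\,|J\cap I|\,\bigl|(J\cap X_y)\setminus I\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $L>0$. Let $\pi_J:=4|I|^{-2}\int_{J\cap I}\tau_I$ and
$Q_J:=3L-1-2\theta_JL^2$. Since $\sum_J\pi_J=1$, it suffices to show for each
$J$ that
\begin{equation}\label{piQ}
\pi_JQ_J\le\frac{32}{27p^2}\,r_J\,|J\cap I|\,
 \bigl|(J\cap X_y)\setminus I\bigr|.
\end{equation}
We may assume $Q_J>0$. Then $\theta_J\ne\frac98$, since otherwise
$Q_J=-(1-\frac32L)^2$. Hence $2\theta_J=r_J+r_J^2$, and
\begin{equation}\label{Q}
Q_J=r_JL(\sigma_J-L)-(1-r_JL)^2\le r_JL(\sigma_J-L).
\end{equation}
It follows that $\sigma_J>L$, and
\begin{equation}\label{outside}
\bigl|(J\cap X_y)\setminus I\bigr|\ge|J|-h-|I|=p(\sigma_J-L)>0.
\end{equation}
So $J$ contains a point of $X_y$ outside $I$, and $J\cap I$ is an initial or a
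final segment of $I$. Let $\alpha:=|J\cap I|/|I|$. Then $\pi_J=2\alpha^2$ if
$\alpha\le\frac12$, and $\pi_J=4\alpha-2\alpha^2-1$ otherwise. In both cases
$\pi_J\le(4-2\sqrt2)\alpha\le\frac{32}{27}\alpha$. Together with \eqref{Q} and
\eqref{outside}, this gives \eqref{piQ}.
\end{proof}

We measure differences of degrees in units of $9p/16$, and write
\[
\beta(x,x'):=\frac{16\Delta(x,x')}{9p}.
\]

\begin{lemma}\label{Lblock}
Suppose that $h\le p/4$. Let $J$ be a block with $|J|>0$ such that
$\beta(x,x')\le1$ for all $x\prec x'$ in $J$. Then
\[
R_J:=\frac1p\iint_{x\prec x',\ x,x'\in J}
 \Bigl(2\theta_J^2(1-\beta)+\frac43r_J\beta\Bigr)\le|J|.
\]
If equality holds, then $\sigma_J=1$ and $d$ is a.e.\ constant on $J$.
\end{lemma}

\begin{proof}
We drop the subscript $J$. The domain of integration has measure
$\frac12|J|(|J|-h)=\frac12p|J|\sigma$. On $J$ the function $16d/(9p)$ takes
values in an interval of length 1, and each level in this interval separates a
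set of pairs $x\prec x'$ of measure at most $|J|^2/4$. Hence
$\iint\beta\le|J|^2/4$. Write $\iint\beta=\frac14p|J|b$. Then
$0\le b\le|J|/p\le\sigma+\frac14$, and
\[
R/|J|=\theta^2\Bigl(\sigma-\frac b2\Bigr)+\frac{rb}3.
\]
This is an affine function of $b$, so we need only check $b=0$ and
$b=\sigma+\frac14$.

At $b=0$ the value is
\[
\theta^2\sigma\le r\cdot\frac{1+r}2\cdot\frac{1+r}2\cdot(3-2r)\le1,
\]
because the four factors are non-negative and have sum 4. Equality requires
$r=1$, that is, $\sigma=1$. Similarly $(1+r)^2(3-2r)\le(5/3)^3$, so the value
at $b=\sigma+\frac14$ is at most
\[
\frac{\theta^2\sigma}2+\frac{3-2r}3+\frac r{12}
\le\frac{125}{216}r+1-\frac{126}{216}r<1.
\]
Thus $R\le|J|$, with equality only if $b=0$ and $\sigma=1$.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{Tcount}
Let $F$ be an increasing kernel and let $W$ be a kernel with the same degree
function, \oix{} valued if $h>0$. Then
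\[
\omega(F)^3\le2a(W).
\]
If $h=0$ and $\omega(F)^3=2a(W)>0$, then $W=F=W_m$ a.e.\ for some $m\ge1$.
\end{theorem}

\begin{proof}
We may assume $p>0$, and we must show that $16a(W)\ge p^3$.

If $h>p/4$, apply Lemma~\ref{Linv} with $\theta=w=1$. By \eqref{band},
$2\iint_{x\prec x'}K\ge\E|I|^2/4\ge p^2/4$. The values of $K$ are multiples of
$h$, so $K(K+\Delta)\ge hK$, and \eqref{aK} gives $a(W)\ge hp^2/4>p^3/16$.

Assume from now on that $h\le p/4$. Let $\xi$ be uniform on $[0,1)$ and
independent of the band, and partition $X$ according to the value of
\[
\bigl\lfloor 16d(x)/(9p)+\xi\bigr\rfloor.
\]
The parts are blocks, finite in number, and $\beta\le1$ on each of them. Let
$J(x)$ be the block containing $x$. For $x\prec x'$ the event
$S=S(x,x'):=\{J(x)=J(x')\}$ has probability $(1-\beta)_+$. Define
\[
\theta(x):=\E\theta_{J(x)},\qquad
v(x,x'):=\E\bigl(\theta_{J(x)}\boldsymbol1_S\bigr),\qquad
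w:=v+\frac{2\Delta}p.
\]
If $x\le z\le x'$, then $J(z)=J(x)$ on $S$, while always
$\theta_{J(z)}\le\frac98$. Hence $\theta(z)\le v+\frac98\beta=w(x,x')$, and
Lemma~\ref{Linv} applies. Moreover,
\begin{equation}\label{square}
wK=\frac2pK(K+\Delta)+\frac p8v^2-\frac2p\Bigl(K-\frac{pv}4\Bigr)^2,
\end{equation}
and the Cauchy--Schwarz inequality gives
$v^2\le\E\bigl((1-\beta)\theta_{J(x)}^2\boldsymbol1_S\bigr)$.

Now take expectations in \eqref{bandineq}, over both the band and $\xi$. By
\eqref{band}, the left-hand side becomes 2. By Lemma~\ref{Linv},
\eqref{square} and \eqref{aK}, the first term on the right becomes
\begin{align*}
\frac8{p^2}\E\int_I\theta\,\tau_I
&\le\frac{16}{p^2}\iint_{x\prec x'}wK
\le\frac{16a(W)}{p^3}+\frac2p\iint_{x\prec x'}v^2\\
&\le\frac{16a(W)}{p^3}
+\E\sum_J\frac1p\iint_{x\prec x',\ x,x'\in J}2\theta_J^2(1-\beta).
\end{align*}
The product $|J\cap I|\,|(J\cap X_y)\setminus I|$ is the measure of the set of
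pairs $x\prec x'$ in $J$ for which the event in \eqref{sep} occurs. Since
$2\Delta=\frac98p\beta$, the second term on the right of \eqref{bandineq} has
expectation at most
\[
\E\sum_J\frac1p\iint_{x\prec x',\ x,x'\in J}\frac43r_J\beta.
\]
Blocks of length 0 contribute nothing, so Lemma~\ref{Lblock} yields
\[
2\le\frac{16a(W)}{p^3}+\E\sum_JR_J\le\frac{16a(W)}{p^3}+1,
\]
which is the desired inequality.

Suppose now that $h=0$ and $16a(W)=p^3$, so that every estimate above is an
equality. By Lemma~\ref{Lblock}, almost surely every block of positive length
has length $p$, and $d$ is constant on its interior. Thus $p=1/m$ for an
integer $m$, and these interiors are the intervals $J_1,\dots,J_m$ in the
definition of $W_m$. For these blocks $\theta_J=1$, and so $v=1$ on each
$J_i\times J_i$.

For $x<x'$ in $J_i$ we have $F(x,\cdot)\le F(x',\cdot)$, with equal integrals.
By symmetry, $F$ is therefore a.e.\ equal to a constant $F_{ij}$ on each
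$J_i\times J_j$. So almost surely the band is, up to a null set, a union of
some of the $J_i$. Then $L$ is an integer, and equality in \eqref{bandineq}
reads $3L-1=2L^2$, whence $L=1$. This means that each column of $(F_{ij})$ has
one entry $\frac12$ and all other entries in $\{0,1\}$. The same is true of
the rows. If $F_{ij}=F_{i'j'}=\frac12$ with $i<i'$ and $j<j'$, then also
$F_{i'j}=\frac12$, which is impossible. Hence the entries $\frac12$ are those
with $i+j=m+1$, and $F=W_m$.

Finally, let $D:=W_m-W$; both its marginals vanish. Hence
$\sum_{i,j}(i+j-m-1)\iint_{J_i\times J_j}D=0$. As $(i+j-m-1)D\ge0$ on
$J_i\times J_j$, we get $D=0$ a.e.\ outside the squares with $i+j=m+1$.
Consequently $\int D(x,y)D(x',y)\dd y$ is a.e.\ equal to $0$ when $x$ and $x'$
lie in different intervals $J_i$, and to $p/4-K(x,x')$ when they lie in the
same one. The last term in \eqref{square} vanishes a.e., so the latter
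quantity is also $0$. Thus the self-adjoint operator $D$ has square zero, and
$W=W_m$ a.e.
\end{proof}

\section{Distance to threshold graphs and their limits}\label{Smain}

We now combine Theorems \ref{Tround} and \ref{Tcount}, first for limits and
then for finite graphs.

\subsection*{Graph limits}

\begin{theorem}\label{Tmain}
Let $\mu$ be the degree distribution of some graph limit. There is a random
increasing \oix{} valued function $T_\mu\in\cws$ such that
\begin{equation}\label{strong}
\E\,\delta_1\bigl(\gG',\gG(T_\mu)\bigr)\le\bigl(2a(\gG)\bigr)^{1/3}
\end{equation}
for all graph limits $\gG$ and $\gG'$ with $\nu(\gG)=\nu(\gG')=\mu$. In
particular, every graph limit satisfies
\[
\eps(\gG)^3\le2a(\gG).
\]
Equality holds if and only if\/ $\gG\in\ctoo$ or $\gG=\gG_m$ for some $m\ge1$.
\end{theorem}

\begin{proof}
Let $d$ be the quantile function of $\mu$. By Lemma~\ref{Lsort} it is the
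degree function of a kernel with $h=0$. Let $F$ and $T_\mu$ be given by
Theorem~\ref{Tround}. If $W$ and $W'$ represent $\gG$ and $\gG'$, then
Lemma~\ref{Lsort} and Theorem~\ref{Tcount} give
\begin{equation}\label{chain}
\begin{split}
\eps(\gG')\le\E\,\delta_1\bigl(\gG',\gG(T_\mu)\bigr)
&\le\E\|\overline{W'}-T_\mu\|_1\le\omega(F)\\
&\le\bigl(2a(\bW)\bigr)^{1/3}\le\bigl(2a(W)\bigr)^{1/3}.
\end{split}
\end{equation}

Suppose that $\eps(\gG)^3=2a(\gG)$, and take $\gG'=\gG$. If $a(\gG)=0$, then
$\gG=\gG(T_\mu)$ a.s., so $\gG\in\ctoo$. Otherwise all terms in \eqref{chain}
are equal and positive, so $\bW=W_m$ by Theorem~\ref{Tcount}, and $\gG=\gG_m$
by Lemma~\ref{Lsort}(ii).

Conversely, both sides vanish on $\ctoo$. For $W_m$ and $x<x'$ we have
$K(x,x')=1/(4m)$ if $x$ and $x'$ lie in the same $J_i$, and $K(x,x')=0$
otherwise. Thus $a(\gG_m)=1/(16m^3)$. Every element of $\ctoo$ has a \oix{}
valued representative, as just shown, and $W_m=\frac12$ on a set of measure
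$1/m$. Hence $\eps(\gG_m)\ge1/(2m)$, and equality holds.
\end{proof}

If $a(\gG)=0$, then \eqref{strong} says that $\gG$ is represented by an
increasing \oix{} valued function and is the only graph limit with its degree
distribution. This recovers the representation and uniqueness in
\cite[Theorem 5.3]{DHJ}. The topological part of that theorem extends as
follows.

\begin{theorem}\label{Tmetric}
For any graph limits $\gG$ and $\gG'$,
\[
0\le\delta_1(\gG,\gG')-\rho\bigl(\nu(\gG),\nu(\gG')\bigr)
\le 2\bigl(2a(\gG)\bigr)^{1/3}+2\bigl(2a(\gG')\bigr)^{1/3}.
\]
\end{theorem}

\begin{proof}
The first inequality is \eqref{lip}. Let
$e:=(2a(\gG))^{1/3}+(2a(\gG'))^{1/3}$. By Theorem~\ref{Tmain} there are
increasing \oix{} valued $T,T'\in\cws$ with
$\delta_1(\gG,\gG(T))+\delta_1(\gG',\gG(T'))\le e$. For each $x$, the
functions $T(x,\cdot)$ and $T'(x,\cdot)$ are indicators of final segments, so
$\|T-T'\|_1=\|d_T-d_{T'}\|_1$. Since $d_T$ and $d_{T'}$ are increasing, this
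is the Kantorovich distance between their laws, which by \eqref{lip} is at
most $\rho(\nu(\gG),\nu(\gG'))+e$. The triangle inequality completes the
proof.
\end{proof}

\subsection*{Finite graphs}

\begin{theorem}\label{Tfinite}
For each degree sequence of a graph on $\{1,\dots,n\}$ there is a random
threshold graph $H$ on the same vertices such that
\[
\E|E(G')\triangle E(H)|\le\bigl(n^2s(G)\bigr)^{1/3}
\]
for all graphs $G$ and $G'$ with this degree sequence. In particular,
\eqref{mainfin} holds, and every graph $G$ on $n$ vertices satisfies
\[
\ed(G)^3\le n^2s(G).
\]
\end{theorem}

\begin{proof}
Relabel the vertices so that the degrees increase, and take $h=1/n$. Let $F$
and $T=W_H$ be given by Theorem~\ref{Tround}. By Theorem~\ref{Tcount},
\[
\E\|W_{G'}-W_H\|_1\le\omega(F)\le\bigl(2a(W_G)\bigr)^{1/3},
\]
and \eqref{dict} gives the first assertion. The second inequality in
\eqref{mainfin} follows by comparing both $G$ and $G'$ with $H$.
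\end{proof}

\begin{corollary}
Let $G_n$ have $n$ vertices, and suppose that $\ed(G_n)/n^2\to c>0$ and
$s(G_n)/n^4\to c^3$. Then $c=1/(4m)$ for an integer $m$, and $G_n\to\gG_m$.
\end{corollary}

\begin{proof}
By compactness, it suffices to consider a subsequence converging to some
$\gG(W)$; then $a(W)=4c^3$. Let $F_n$ be the kernel used for $G_n$ in the last
proof. Extend it to an increasing function in $\cws$ by copying entry
$(i-1,i)$ to position $(i,i)$, with $0$ in position $(1,1)$. Along a further
subsequence, $F_n$ converges in $L^1$ to an increasing $F$. Then
$\omega(F)\ge2c$, and $d_F$ is increasing with law $\nu(\gG(W))$, so
$d_F=d_{\bW}$ a.e. Hence
\[
8c^3\le\omega(F)^3\le2a(\bW)\le2a(W)=8c^3.
\]
By Theorem~\ref{Tcount} and Lemma~\ref{Lsort}(ii), $\gG(W)=\gG_m$, where
$2c=\omega(W_m)=1/(2m)$.
\end{proof}

\subsection*{The bipartite case}
For a bipartite graph $G$ with parts $V_1$ and $V_2$, let $s''(G)$ be the
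number of induced copies of $2K_2$. Let $\ed''(G)$ be the edit distance to the
bipartite threshold graphs with the same parts. For measurable
$W:[0,1]^2\to[0,1]$, not necessarily symmetric, let $a''(W)$ be the integral
in \eqref{a}. By \cite[Theorem 3.1]{DHJ}, $W$ represents a limit of bipartite
threshold graphs if and only if $a''(W)=0$.

\begin{theorem}\label{Tbip}
If $|V_1|=n_1$ and $|V_2|=n_2$, then
\[
\ed''(G)^3\le4n_1n_2\,s''(G).
\]
For every $W$ there is a \oix{} valued function $T$ with $a''(T)=0$ and
$\|W-T\|_1^3\le2a''(W)$.
\end{theorem}

\begin{proof}
Replace each vertex of $V_1$ by $n_2$ copies and each vertex of $V_2$ by $n_1$
copies, and turn the first part into a clique. The resulting graph
$\widetilde G$ has $2n_1n_2$ vertices. Each of its edges has an end in the
first part and each non-edge has an end in the second. So in an alternating
4-cycle all four pairs go between the parts, and
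$s(\widetilde G)=(n_1n_2)^2s''(G)$. By Theorem~\ref{Tfinite}, $\widetilde G$
is within $n_1n_2(4n_1n_2s''(G))^{1/3}$ changes of a threshold graph $H$.
Choose one copy of each original vertex at random, and keep the edges of $H$
between chosen copies in different parts. This is a bipartite threshold graph.
Each pair of copies in different parts is chosen with probability
$1/(n_1n_2)$, so the expected distance from $G$ is at most
$(4n_1n_2s''(G))^{1/3}$.

For the second statement, define $\widetilde W\in\cws$ to be $1$ on
$[0,\frac12)^2$, $0$ on $[\frac12,1]^2$, and $W(2x,2y-1)$ for
$x<\frac12\le y$. As above, $a(\widetilde W)=a''(W)/8$. By
Lemma~\ref{Lsort}(i) and \eqref{chain}, there is a \oix{} valued
$\widetilde T\in\cws$ with $a(\widetilde T)=0$ and
$\|\widetilde W-\widetilde T\|_1\le\frac12(2a''(W))^{1/3}$. Then
$T(x,y):=\widetilde T(x/2,(y+1)/2)$ has $a''(T)=0$ and
$\|W-T\|_1\le2\|\widetilde W-\widetilde T\|_1$.
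\end{proof}

The functions $W_m$ show that the constant 2 is optimal here too.

\section{Random and quasirandom examples}\label{Sex}

We finish with examples showing that the results cannot be improved. The first
shows that $\ed(G)^3\le n^2s(G)$ is sharp not only when $\ed(G)$ is of order
$n^2$, but at every scale larger than $n\log n$.

\begin{theorem}
Let $G_{n,m}$ be the random graph of Example~\ref{Echain}, where $m$ divides
$n$. If $n\to\infty$ and $m=o(n/\log n)$, then
\[
\frac{\ed(G_{n,m})}{n^2/(4m)}\pto1,\qquad
\frac{s(G_{n,m})}{n^4/(4m)^3}\pto1.
\]
\end{theorem}

\begin{proof}
Call the two ratios $Y$ and $Z$. The number of pairs decided by a coin is
$N=(1+o(1))n^2/(2m)$. A fixed graph disagrees with $G_{n,m}$ on a
$\operatorname{Bin}(N,\frac12)$ number of these pairs. By Hoeffding's
inequality, this number is less than $N/2-\sqrt{Nn\log n}$ with probability at
most $n^{-2n}$. There are at most $2^nn!$ labeled threshold graphs, since each
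is obtained by adding isolated or dominating vertices in some order \cite{MP}.
As $n\log n=o(N)$, we get $Y\ge1-o(1)$ with probability tending to 1.

Suppose that $xy,x'y'$ are edges and $xy',x'y$ are non-edges. The sum of the
four class numbers is then both at least and at most $2(m+1)$, so all four
pairs are decided by coins. There are at most $m(n/m)^4$ ordered quadruples
for which this is so. Each is alternating with probability $1/16$, and each
cycle arises from four of them. Hence $\E Z\le1$. Since $Y^3\le Z$ by
Theorem~\ref{Tfinite}, it follows that $Z\pto1$, and then that $Y\pto1$.
\end{proof}

\begin{example}
Let $G$ be a Paley graph on $n$ vertices. For distinct $x$ and $x'$, exactly
$(n-1)/4$ of the other vertices are adjacent to $x$ but not to $x'$. Hence
$s(G)=n(n-1)^3/64$ and $2(n^2s(G))^{1/3}=\binom n2$. The complement of $G$ has
the same degrees as $G$, so the second inequality in \eqref{mainfin} is an
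equality.
\end{example}

\begin{example}
Replace each square on which $W_m=\frac12$ by the step function of the
$2\times2$ identity matrix. The resulting limit $\gG'$ has the same degree
distribution as $\gG_m$, while $a(\gG')=1/(8m^3)$ and
$\delta_1(\gG_m,\gG')=1/(2m)$. So the exponent $1/3$ in Theorem~\ref{Tmetric}
is optimal.
\end{example}

\begin{remark}
Given $0<\eps\le\frac12$, let $m:=\lfloor1/(2\eps)\rfloor$ and replace the
value $\frac12$ in $W_m$ by $q:=m\eps$. This gives a limit with
$\eps(\gG)=\eps$ and $a(\gG)=\eps^3(1-q)^2/q$. Together with \eqref{main}, it
shows that
\[
\inf\{a(\gG):\eps(\gG)=\eps\}=\tfrac12\eps^3+O(\eps^4),
\]
with no error term when $1/(2\eps)$ is an integer. We have not determined the
exact value of the infimum between these points.
\end{remark}

\end{document}
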